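\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\str}{str}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A Short Proof of Partial $\epsilon$-Regularity for ISGNs]{A Short Proof of Partial $\epsilon$-Regularity for Integral Stationary Geodesic Networks in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Bosch's theorem that integral stationary geodesic networks in $\R^n$ converging to a multiplicity $k$ line eventually have a bounded number of singular points in each compact set. Our bound is $(5k)^{2k}$ in every dimension.
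\end{abstract}

\maketitle

\section{Introduction}

An \emph{integral stationary geodesic network} in $\R^n$ is a locally finite graph with straight edges and positive integer multiplicities, in which the edges at each vertex are in equilibrium when each pulls with a force equal to its multiplicity. These are the basic examples of stationary integral $1$-varifolds \cite{AA}. It is natural to ask how many vertices such a network can have; see \cite{NP} for a survey of questions of this kind.

Bosch \cite{Bosch} recently proved that the number of vertices stays locally bounded as a sequence of networks converges to a line of multiplicity $k$. He estimates his constant at $n^{\frac32(k-1)}(5k)^{k^2}$. He also reports that, for $n=2$, earlier work of Frolov \cite{Frolov} gives the bound $(50k)^{8k^2}$. We know of no proof for general $n$ other than Bosch's.

In this paper we give a much shorter proof, which uses no outside results and yields a smaller constant that does not depend on $n$.

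\subsection{Main Theorem}

\begin{theorem}\label{main}
Let $n\ge2$ and $k\ge1$. Suppose that the measures of the integral stationary geodesic networks $X_i\subset\R^n$ converge weakly to that of a line of multiplicity $k$, and let $K\subset\R^n$ be compact. Then for all large $i$, at most $(5k)^{2k}$ singular points of $X_i$ lie in $K$.
\end{theorem}

Regard the direction of the line as time, so that the edges are trajectories of particles and the singular points are collisions. Bosch's plan, which we keep, is to find a bounded potential that moves by a definite amount across every connected time-slab, and to treat disconnected slabs by induction on $k$. His potential is monotone only up to cubic errors. To control them he centers the network, rotates it into general position, and counts the crossings of its coordinate projections. He then locates one strong collision in each connected slab by a second induction.

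The main point here is that a different potential is \emph{exactly} monotone. Give each edge $a$ the mass $m_a$ equal to its multiplicity times the cosine of its angle with the line, and let $y_a(t)$ be its position at time $t$. Then
\[
t\longmapsto \sum_{a,b} m_am_b\,|y_a(t)-y_b(t)|
\]
is convex, and we use its derivative. With no errors to control, the centering, the general position argument and the count of crossings disappear. Every collision now contributes with the right sign, so the second induction is replaced by the triangle inequality along a path. We also obtain the preliminary pointwise tilt bound from a single integration by parts.

\subsection{Paper Organization}
Section~\ref{sec:networks} contains the definitions. Section~\ref{sec:structure} shows that a network close to the line is a flat $k$-cover of it, and Section~\ref{sec:technical} states the bound for such covers. That bound is proved in Section~\ref{sec:global}, using the conserved quantity of Section~\ref{sec:conserved} and the potential of Section~\ref{sec:potential}. Theorem~\ref{main} is deduced in Section~\ref{sec:proof}.

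\subsection{Acknowledgements}
Besides the plan above, we take from \cite{Bosch} the reduction to flat $k$-covers, the conserved vector $W$, the spread, and the idea of the strength of a collision. Our potential is a discrete form of the interaction Morawetz, or bilinear virial, functional \cite{CKSTT,PV}, and is in the spirit of Glimm's interaction potential \cite{Glimm}. For hard spheres, Serre \cite{Serre} bounded the total strength of all collisions by another method. Induction over non-interacting subfamilies is a familiar way to count collisions \cite{BD}, and it is combined with a monotone functional in \cite{ABD}.

\section{Geodesic Networks}\label{sec:networks}

\begin{definition}
A \emph{geodesic network} in an open set $\Omega\subset\R^n$ is a relatively closed set $X\subset\Omega$ which is locally a finite union of nondegenerate straight segments. A point of $X$ is \emph{regular} if it has a neighborhood in $X$ which is an open segment, and \emph{singular} otherwise. The components of the regular set are the \emph{edges}.

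We call $X$ an \emph{integral stationary geodesic network} (ISGN) if each edge $a$ carries a positive integer multiplicity $\Theta_a$, and the balancing condition $\sum_a\Theta_a\eta_a=0$ holds at each singular point $p$. Here $a$ runs over the edges ending at $p$, and $\eta_a$ is the unit vector pointing from $p$ along $a$. The measure $\mu_X$ is length measure on $X$ weighted by multiplicity. For a finite set $A$ of edges we write $\Theta(A)=\sum_{a\in A}\Theta_a$.
\end{definition}

Let $X$ be an ISGN in $\R^n$, let $s$ denote its unit tangent (of either sign), and let $Z$ be a compactly supported $C^1$ vector field. Integrating along each edge, and cancelling the boundary terms by the balancing condition, gives the first variation formula
\begin{equation}\label{firstvar}
\int\langle s,\nabla_sZ\rangle\,d\mu_X=0.
\end{equation}
We also need a crude form of the standard lower bound on mass.

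\begin{lemma}\label{mass}
If $X$ is an ISGN in $\R^n$ and $x\in X$, then $\mu_X(B_\rho(x))\ge\rho$ for all $\rho>0$.
\end{lemma}

\begin{proof}
If the component of $X$ containing $x$ were bounded, it would have a point $p$ farthest from the origin. Every direction $\eta$ in which $X$ leaves $p$ would satisfy $\langle\eta,p\rangle<0$, which is impossible at a regular point or a balanced singular point. So the component is unbounded, and the $1$-Lipschitz function $|\cdot-x|$ maps $X\cap B_\rho(x)$ onto $[0,\rho)$.
\end{proof}

\section{A Structure Theorem}\label{sec:structure}

Write points of $\R^n$ as $(t,y)\in\R\times\R^{n-1}$, and call $t$ the \emph{time}. For an open interval $I$, let $T_{I,r}=\{(t,y):t\in I,\ |y|<r\}$.

\begin{definition}
Let $0\le\theta<\frac\pi2$. A \emph{$\theta$-flat network over $I$} is an ISGN $X$ in $I\times\R^{n-1}$ with finitely many edges, each making an angle at most $\theta$ with the $t$-axis.
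\end{definition}

Each edge $a$ of such a network is the graph of an affine function $y_a(t)$, and it ends only at singular points or over $\partial I$. We write $v_a=y_a'$ for its \emph{velocity}. Its forward unit tangent is
\[
s_a=\lambda_a(1,v_a),\qquad \cos\theta\le\lambda_a\le1.
\]
Let $X_t$ be the slice of $X$ at time $t$. The time $t$ is \emph{singular} if $X_t$ contains a singular point, and \emph{regular} otherwise. For regular $t$, let $\E(t)$ be the set of edges meeting $X_t$. For $p\in X$, let $\E^-(p)$ and $\E^+(p)$ be the sets of edges arriving at $p$ from the past and leaving $p$ toward the future. If $p$ is regular, both consist of the edge through $p$. The balancing condition reads
\begin{equation}\label{balance}
\sum_{a\in\E^-(p)}\Theta_as_a=\sum_{a\in\E^+(p)}\Theta_as_a,
\end{equation}
and in particular both sets are nonempty. For $t$ just before a time $\tau$, the set $\E(t)$ is the disjoint union of the $\E^-(p)$ with $p\in X_\tau$. For $t$ just after $\tau$, it is the disjoint union of the $\E^+(p)$. Hence the vector
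\[
W=\sum_{a\in\E(t)}\Theta_as_a
\]
is the same at all regular times.

\begin{definition}
A $\theta$-flat network $X$ is a \emph{$k$-cover} if $\Theta(\E(t))=k$ at every regular time $t$, and $\Theta(\E^-(p))=\Theta(\E^+(p))$ at every $p\in X$.
\end{definition}

\begin{theorem}[Structure Theorem]\label{structure}
Let $X_i$ be ISGNs in $\R^n$ converging weakly to the $t$-axis with multiplicity $k$. Fix a bounded open interval $I$, radii $0<r<R$, and $0<\theta<\frac\pi2$. For all large $i$, the set $X_i\cap T_{I,R}$ lies in $T_{I,r}$ and is a $\theta$-flat $k$-cover over $I$.
\end{theorem}

The proof rests on the following estimate, in which $|z|$ is the sine of the angle between an edge and the $t$-axis.

\begin{lemma}[Pointwise Tilt Bound]\label{tilt}
Let $X$ be an ISGN in $\R^n$, and let $\phi\in C_c^\infty(\R^n)$ be nonnegative and equal to $1$ on an open set $U$. If $(\lambda,z)\in\R\times\R^{n-1}$ is a unit tangent to an edge meeting $U$, then
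\[
|z|\le\|\nabla^2\phi\|_\infty\int_{\spt\phi}|y|\,d\mu_X.
\]
\end{lemma}

\begin{proof}
Assume $z\ne0$, put $e=z/|z|$, and let $\gamma\subset U$ be an open segment of the edge. Along $\gamma$ the function $\langle y,e\rangle$ sweeps out an open interval at speed $|z|$. Choose a smooth $h:\R\to\R$ with $h(0)=h'(0)=0$ such that $h''$ is nonnegative, has integral $1$, and is supported in that interval. Then $f(t,y)=h(\langle y,e\rangle)$ is convex and $|f|\le|y|$. By \eqref{firstvar} with $Z=\phi\nabla f-f\nabla\phi$,
\[
\int\phi\,\nabla^2f(s,s)\,d\mu_X=\int f\,\nabla^2\phi(s,s)\,d\mu_X\le\|\nabla^2\phi\|_\infty\int_{\spt\phi}|y|\,d\mu_X.
\]
The integrand on the left is nonnegative, and $\gamma$ alone contributes at least $|z|^2\int_\gamma h''(\langle y,e\rangle)\,d\mathcal H^1=|z|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Let $T=T_{I,R}$ and $Y_i=X_i\cap T$. Fix a nonnegative $\phi\in C_c^\infty(\R^n)$ equal to $1$ on the $R$-neighborhood of $T$. The limit measure lives on $\{y=0\}$ and does not charge $\partial T$, so
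\[
\epsilon_i:=\int_{\spt\phi}|y|\,d\mu_{X_i}\to0,\qquad \mu_{X_i}(T)\to k|I|.
\]
If $Y_i$ has a point with $|y|\ge r$, then Lemma~\ref{mass} with $\rho=r/2$ gives $\epsilon_i\ge r^2/4$. So for large $i$ we have $Y_i\subset T_{I,r}$. Then $Y_i$ is closed in $I\times\R^{n-1}$, and it is an ISGN there with finitely many edges. By Lemma~\ref{tilt} it is $\theta_i$-flat, with $\theta_i\to0$.

Let $w_i=\sum_{a\in\E(t)}\Theta_a\lambda_a$ be the first coordinate of the vector $W$ of $Y_i$. Since $dt=\lambda_a\,d\mathcal H^1$ along $a$, integrating over $I$ gives $w_i|I|=\int_T\lambda^2\,d\mu_{X_i}$. Hence $w_i\to k$. At every regular time the integer $\Theta(\E(t))$ lies in $[w_i,\,w_i/\cos\theta_i]$, and for large $i$ this forces it to equal $k$.

Finally, let $p\in Y_i$. The integers $\Theta(\E^\pm(p))$ are at most $k$, so each exceeds the corresponding sum $\sum_{a\in\E^\pm(p)}\Theta_a\lambda_a$ by an amount in $[0,\,k(1-\cos\theta_i)]$. The two sums agree by \eqref{balance}. So the two integers agree once $k(1-\cos\theta_i)<1$.
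\end{proof}

\section{Main Technical Theorem}\label{sec:technical}

It remains to count the singular points of a flat cover. The angle need not be small for this.

\begin{theorem}\label{technical}
A $\frac\pi3$-flat $k$-cover, over any open interval, has fewer than $N_k:=(5k)^{2k-2}$ singular times. Consequently it has at most $(5k)^{2k}$ singular points.
\end{theorem}

In the next three sections $X$ is a $\frac\pi3$-flat $k$-cover over $I$, and sums over $a,b$ run over ordered pairs.

\begin{definition}
The \emph{mass} of an edge $a$ is $m_a=\Theta_a\lambda_a$. Thus $m_a\ge\frac12$ and $\Theta_as_a=m_a(1,v_a)$.
\end{definition}

\section{Conserved Quantities}\label{sec:conserved}

Since $|s_a-s_b|^2=2-2\langle s_a,s_b\rangle$, at every regular time we have
\begin{equation}\label{spread}
\sum_{a,b\in\E(t)}\Theta_a\Theta_b\,|s_a-s_b|^2=2k^2-2|W|^2=:\sigma^2.
\end{equation}
The constant $\sigma\ge0$ is the \emph{spread} of $X$. It measures the relative velocities in every slice, from above and from below.

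\begin{lemma}\label{spreadlemma}
At every regular time $t$,
\[
\sum_{a,b\in\E(t)}m_am_b\,|v_a-v_b|\le k\sigma
\qquad\text{and}\qquad
\max_{a,b\in\E(t)}|v_a-v_b|\ge\frac\sigma k.
\]
If $\sigma=0$, then $X$ has no singular points.
\end{lemma}

\begin{proof}
For any two edges,
\begin{equation}\label{compare}
\lambda_a\lambda_b\,|v_a-v_b|\le|s_a-s_b|\le|v_a-v_b|.
\end{equation}
For the left inequality, write $s_a=(\lambda_a,z_a)$ and apply Cauchy--Schwarz to
\[
\lambda_a\lambda_b(v_a-v_b)=\lambda_b(z_a-z_b)-(\lambda_a-\lambda_b)z_b,
\]
using $\lambda_b^2+|z_b|^2=1$. The right inequality holds because nearest-point projection onto the closed unit ball is $1$-Lipschitz and sends $(1,v_a)$ to $s_a$.

The weights $\Theta_a\Theta_b$ in \eqref{spread} sum to $k^2$. Therefore $\sum\Theta_a\Theta_b|s_a-s_b|\le k\sigma$ by Cauchy--Schwarz, and $\max|s_a-s_b|\ge\sigma/k$. Both estimates now follow from \eqref{compare}.

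If $\sigma=0$, then $s_a=W/k$ for every edge. So at each point $p$ the sets $\E^\pm(p)$ are single edges with the same direction, and $p$ is regular.
\end{proof}

\section{A Collision Potential}\label{sec:potential}

\begin{definition}
The \emph{collision potential} at a regular time $t$ is
\[
\Phi(t)=\sum_{a,b\in\E(t)}m_am_b\,\frac{d}{dt}|y_a(t)-y_b(t)|.
\]
The \emph{strength} $\str(p)$ of a point $p\in X$ is the diameter of the set $\{v_a:a\in\E^-(p)\cup\E^+(p)\}$.
\end{definition}

Distinct edges are disjoint, so the derivatives exist, and the terms with $a=b$ vanish. Each derivative has absolute value at most $|v_a-v_b|$, so Lemma~\ref{spreadlemma} gives
\begin{equation}\label{bounded}
|\Phi|\le k\sigma.
\end{equation}

\begin{proposition}[Monotonicity]\label{monotone}
If $t<t'$ are regular times, then
\[
\Phi(t')-\Phi(t)\ge\frac14\sum_p\str(p),
\]
where $p$ runs over the singular points with times in $(t,t')$.
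\end{proposition}

\begin{proof}
The norm of an affine function is convex, so $\Phi$ is nondecreasing on each interval of regular times. It remains to compute its jump at a singular time $\tau$. For $p\in X_\tau$, equation \eqref{balance} lets us define a total mass $m_p\ge\frac12$ and a mean velocity $v_p$ by
\[
m_p(1,v_p)=\sum_{a\in\E^-(p)}m_a(1,v_a)=\sum_{a\in\E^+(p)}m_a(1,v_a).
\]
On either side of $\tau$, group the terms of $\Phi$ according to the points $p,q\in X_\tau$ for which $a\in\E^\pm(p)$ and $b\in\E^\pm(q)$.

Suppose $p\ne q$, and write $(p-q)/|p-q|=(0,\nu)$. As time tends to $\tau$ from either side, this group tends to
\[
\sum_{a\in\E^\pm(p)}\ \sum_{b\in\E^\pm(q)}m_am_b\,\langle\nu,v_a-v_b\rangle=m_pm_q\,\langle\nu,v_p-v_q\rangle.
\]
The two limits agree, so the group contributes nothing to the jump.

Suppose $p=q$. Then $|y_a(u)-y_b(u)|=|u-\tau|\,|v_a-v_b|$, whose derivative is $-|v_a-v_b|$ before $\tau$ and $+|v_a-v_b|$ after $\tau$. So this group contributes
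\[
\sum_\pm\ \sum_{a,b\in\E^\pm(p)}m_am_b\,|v_a-v_b|
\ \ge\ m_p\sum_\pm\ \sum_{a\in\E^\pm(p)}m_a\,|v_a-v_p|
\ \ge\ \frac14\str(p).
\]
The first inequality is the triangle inequality applied to the sum over $b$. The second uses $m_pm_a\ge\frac14$ and $|v_a-v_b|\le|v_a-v_p|+|v_b-v_p|$.
\end{proof}

\section{The Global Argument}\label{sec:global}

For $t<t'$, the \emph{slab} $X_{(t,t')}$ is the part of $X$ with times in $(t,t')$. We first show that a connected slab uses up a fixed fraction of the range of $\Phi$.

\begin{lemma}\label{connected}
If $t<t'$ are regular times and $X_{(t,t')}$ is connected, then $\Phi(t')-\Phi(t)\ge\dfrac{\sigma}{4k}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{spreadlemma}, the slab has edges $a,b$ with $|v_a-v_b|\ge\sigma/k$. Join them by a shortest chain of edges $a=a_0,\dots,a_l=b$ in which $a_{j-1}$ and $a_j$ end at a common singular point $p_j$ of the slab. By minimality the $p_j$ are distinct. So Proposition~\ref{monotone} gives
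\[
\frac\sigma k\le\sum_{j=1}^l|v_{a_j}-v_{a_{j-1}}|\le\sum_{j=1}^l\str(p_j)\le4\bigl(\Phi(t')-\Phi(t)\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{technical}]
We induct on $k$. If $\sigma=0$, there are no singular times by Lemma~\ref{spreadlemma}. By \eqref{spread}, this includes the case $k=1$. So let $k\ge2$ and $\sigma>0$.

A disconnected slab has fewer than $2N_{k-1}$ singular times. Indeed, split it into two nonempty, disjoint, relatively closed pieces. Each piece is a $\frac\pi3$-flat network with $\Theta(\E^-(p))=\Theta(\E^+(p))$ at all of its points, so its total multiplicity is the same at all of its regular times. The pieces are therefore a $k'$-cover and a $(k-k')$-cover for some $1\le k'\le k-1$, and the inductive hypothesis applies to both.

Now suppose that $X$ has at least $N_k$ singular times. Since $N_k\ge9k^2\cdot2N_{k-1}$, we can choose regular times $t_0<t_1<\dots<t_{9k^2}$ with at least $2N_{k-1}$ singular times between any two consecutive ones. All $9k^2$ slabs $X_{(t_{j-1},t_j)}$ are then connected. By Lemma~\ref{connected},
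\[
\Phi(t_{9k^2})-\Phi(t_0)\ge9k^2\cdot\frac{\sigma}{4k}>2k\sigma,
\]
which contradicts \eqref{bounded}. This completes the induction.

Each slice has at most $k$ points, so there are at most $kN_k\le(5k)^{2k}$ singular points.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Move the line to the $t$-axis by a rigid motion, and choose a bounded tube $T_{I,R}$ containing $K$. By Theorem~\ref{structure}, $X_i\cap T_{I,R}$ is a $\frac\pi3$-flat $k$-cover over $I$ for all large $i$. By Theorem~\ref{technical}, it has at most $(5k)^{2k}$ singular points.
\end{proof}

Since $r$ and $\theta$ are arbitrary in Theorem~\ref{structure}, we also recover the fuller statement in the last section of \cite{Bosch}: in any bounded tube about the line, $X_i$ is eventually a $k$-fold branched cover of the line, arbitrarily close to it in distance and in angle, with a bounded number of singular points.

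\begin{thebibliography}{CKSTT}

\bibitem[AA]{AA}
W.~K. Allard and F.~J. Almgren, Jr., \emph{The structure of stationary one dimensional varifolds with positive density}, Invent. Math. \textbf{34} (1976), 83--97.

\bibitem[ABD]{ABD}
J.~S. Athreya, K.~Burdzy, and M.~Duarte, \emph{On pinned billiard balls and foldings}, arXiv:1807.08320.

\bibitem[Bos]{Bosch}
H.~Bosch, \emph{A partial $\epsilon$-regularity theorem for integral stationary geodesic networks in $\R^n$}, arXiv:2607.23872.

\bibitem[BD]{BD}
K.~Burdzy and M.~Duarte, \emph{On the number of hard ball collisions}, arXiv:1804.04650.

\bibitem[CKSTT]{CKSTT}
J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, and T.~Tao, \emph{Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$}, Comm. Pure Appl. Math. \textbf{57} (2004), 987--1014.

\bibitem[Fro]{Frolov}
Frolov, preprint on geodesic nets in the Euclidean plane and in surfaces, 2026. Quoted here from \cite[Section~1]{Bosch}.

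\bibitem[Gli]{Glimm}
J.~Glimm, \emph{Solutions in the large for nonlinear hyperbolic systems of equations}, Comm. Pure Appl. Math. \textbf{18} (1965), 697--715.

\bibitem[NP]{NP}
A.~Nabutovsky and F.~Parsch, \emph{Geodesic nets: some examples and open problems}, arXiv:1904.00483.

\bibitem[PV]{PV}
F.~Planchon and L.~Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 261--290.

\bibitem[Ser]{Serre}
D.~Serre, \emph{Hard spheres dynamics: weak vs strong collisions}, arXiv:2002.09157.

\end{thebibliography}

\end{document}
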